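# Black-hole hair and inner horizons in trace-anomaly gravity beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gabadadze's effective theory of the trace anomaly with both central charges $a$ and $c$, the anomalyon hair of black holes is known to first order in the couplings. We prove results that hold for exact solutions, with full backreaction and arbitrary Weyl-invariant matter. The scalar charge of a stationary black hole equals the known topological term minus a Ricci-squared integral and a gradient energy, which is nonnegative below the Planck scale. For $a\le c$, every static black hole, spherical or not, has strictly negative scalar charge, except for Schwarzschild at $a=c$. Spherical degenerate horizons do not exist for any central charges, and for $a>c$ rotating ones must satisfy a Planckian bound. Finally, a static spherical black hole has no regular Cauchy horizon if $a\le c$. In the rest of the conformal collider window, such a horizon can occur only outside the weakly coupled regime.

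## I. Introduction

A four-dimensional conformal sector coupled to gravity has a trace anomaly governed by two positive numbers, the Euler charge $a$ and the Weyl charge $c$ [1]. Unitarity restricts their ratio to $1/3\le a/c\le31/18$ [2]. Free scalars and fermions have $a<c$, $\mathcal N=4$ super-Yang-Mills theory has $a=c$, and the photon and the Standard Model have $a>c$.

The anomaly is generated by the local action of Riegert and of Fradkin and Tseytlin [3], whose dilaton is strongly coupled when the action is added to general relativity. Gabadadze removed this problem with a second Einstein-Hilbert term at a scale $\bar M$ far below the Planck mass [4]. The dilaton then becomes a propagating field, the anomalyon. For $c=0$ the action belongs to a family found by Fernandes [5].

Tsujikawa constructed the static black holes of the $c=0$ theory as a series in $a$ [6]. Tello-Ortiz, Vásquez, Bamba and Mustafa recently restored the Weyl charge [7]. They proved that a Ricci-flat black hole with constant anomalyon is an exact solution precisely when $a=c$. At first order in the couplings they found a vacuum scalar charge proportional to $a-c$ times the surface gravity. On a fixed Reissner-Nordström background they also found that the anomalyon diverges logarithmically at the Cauchy horizon and at the extremal horizon. Their analysis leaves open the charge beyond first order, solutions not connected to general relativity, and whether backreaction can restore either horizon.

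Here we address these questions without expanding in the couplings. The metric equations are of fourth order, but two consequences of the field equations are of second order: the physical metric and the Weyl-invariant metric obey the same anomaly equation with different mass scales. Comparing these two equations gives all our results.

Several tools are borrowed. The horizon integral of the Euler density is due to Prabhu and Stein [8], who also noted that nonlinear scalar couplings leave a bulk term in the charge. Trace equations have been used to constrain static black holes in semiclassical gravity [9] and in quadratic gravity [10]. Integrating a scalar equation between two horizons is the method of Hartnoll, Horowitz, Kruthoff and Santos [11]. The no-inner-horizon theorems of Ref. [12] need a charged scalar, whereas the anomalyon is neutral. In dilaton Gauss-Bonnet gravity, perturbative and numerical work indicates that extremal rotating horizons are singular [13].

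Section II derives the exact master equation, and Sec. III the charge formula. Section IV treats static black holes, Sec. V degenerate horizons and Sec. VI Cauchy horizons. Section VII concludes, and two appendices contain the curvature computations. Our conventions are those of Refs. [6,7].

## II. Trace-anomaly gravity and its exact master equation

With $\bar g_{\mu\nu}=e^{-2\phi}g_{\mu\nu}$ and $\bar X=-\frac12(\bar\nabla\phi)^2$, the action is

$$
\begin{aligned}
S=\int d^4x\sqrt{-\bar g}\,\Big[&(M^2e^{2\phi}-\bar M^2)\bar R-12M^2e^{2\phi}\bar X+c\,\phi\,\bar W^2\\
&-a\big(\phi\bar{\mathcal G}-4\bar G^{\mu\nu}\bar\nabla_\mu\phi\bar\nabla_\nu\phi+8\bar X\bar\Box\phi-8\bar X^2\big)\Big]+S_{\rm m}.
\end{aligned}\tag{1}
$$

Here $\mathcal G$ is the Gauss-Bonnet invariant, $W^2$ is the squared Weyl tensor, and $a,c>0$. The matter action $S_{\rm m}$ is any Weyl-invariant one, for example Maxwell or Yang-Mills theory, and it may be absent.

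Define the anomaly $\mathcal S\equiv a\mathcal G-cW^2$. Varying the conformal factor of each metric with the other held fixed gives [6,7]

$$
2M^2R=\mathcal S,\qquad 2\bar M^2\bar R=\bar{\mathcal S}.\tag{2}
$$

Weyl-invariant matter contributes to neither equation. These are the only field equations we use.

We write $\varphi=\bar Me^{-\phi}$ and $s=\varphi/M$. Throughout we impose the no-ghost condition $0<s<1$, also at infinity. Let $E^2$ be the square of the traceless Ricci tensor and $\mathcal K$ the Kretschmann scalar. Then

$$
\mathcal G=W^2-2E^2+\tfrac16R^2,\qquad \mathcal K=W^2+2E^2+\tfrac16R^2.\tag{3}
$$

The density $\sqrt{-g}\,W^2$ is conformally invariant. The other transformation laws (see, e.g., Ref. [5]) can be written as

$$
\begin{aligned}
\sqrt{-\bar g}\,\bar M^2\bar R&=\sqrt{-g}\,\big(\varphi^2R-6\varphi\Box\varphi\big),\\
\sqrt{-\bar g}\,\bar{\mathcal G}&=\sqrt{-g}\,\big[\mathcal G-8\nabla_\mu(P^{\mu\nu}\nabla_\nu\phi)\big],\\
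P^{\mu\nu}&\equiv G^{\mu\nu}+\nabla^\mu\nabla^\nu\phi+g^{\mu\nu}\big[(\nabla\phi)^2-\Box\phi\big].
\end{aligned}\tag{4}
$$

Insert these into the barred equation in (2). The unbarred equation gives $2\varphi^2R=s^2\mathcal S$, and $\varphi\Box\varphi=-\nabla_\mu(\varphi^2\nabla^\mu\phi)-\varphi^2(\nabla\phi)^2$. The result is

$$
\nabla_\mu J^\mu=(1-s^2)\,\mathcal S-12\varphi^2(\nabla\phi)^2,\qquad
J^\mu\equiv\big(12\varphi^2g^{\mu\nu}+8aP^{\mu\nu}\big)\nabla_\nu\phi.\tag{5}
$$

Dividing by $1-s^2$ and using $\nabla_\mu s=-s\nabla_\mu\phi$, we obtain

$$
\nabla_\mu\Big(\frac{J^\mu}{1-s^2}\Big)=\mathcal S-\mathcal E,\qquad
\mathcal E\equiv\frac{4s^2}{(1-s^2)^2}\Big[3(M^2+\varphi^2)g^{\mu\nu}+4aP^{\mu\nu}\Big]\nabla_\mu\phi\nabla_\nu\phi.\tag{6}
$$

At first order this reduces to the master equation of Ref. [7].

When $\nabla\phi$ is spacelike or zero, we call a solution *sub-Planckian* if

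$$
4a\,\big|P^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi\big|\le3M^2(\nabla\phi)^2.\tag{7}
$$

Then $\mathcal E\ge0$, with equality only where $\nabla\phi=0$. Condition (7) compares curvatures and gradients with the Planck scale $M$, not with $\bar M$. It therefore allows the anomalyon to be fully nonlinear.

## III. Exact scalar charge

### A. Charge formula

By a *stationary black hole* we mean a smooth, asymptotically flat solution that is either static, or stationary and axisymmetric with the usual reflection symmetry. Its horizon is a bifurcate Killing horizon with surface gravity $\kappa_H$ and a compact connected bifurcation surface $B$. The anomalyon shares the symmetries. At infinity,

$$
g_{\mu\nu}=\eta_{\mu\nu}+O(1/r),\qquad \phi=\phi_\infty-q/r+O(r^{-2}),
$$

and each derivative gains a power of $1/r$.

Let $\Sigma$ be a spacelike slice of constant Killing time from $B$ to infinity. By symmetry $\nabla^\mu\phi$ and $J^\mu$ are tangent to $\Sigma$, so $(\nabla\phi)^2\ge0$. We abbreviate

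$$
\int_\Sigma X\equiv\int_\Sigma d^3x\sqrt{-g}\,X,\qquad
\kappa\equiv\frac{M^2-\varphi_\infty^2}{12M^2\varphi_\infty^2}.
$$

For any such geometry, independently of field equations,

$$
\int_\Sigma\mathcal G=16\pi\kappa_H\,\chi(B),\tag{8}
$$

where $\chi(B)$ is the Euler characteristic. In the axisymmetric case this is the content of Theorem 1 of Ref. [8].

For a static metric with lapse $N$, one has $N\mathcal G=8D_i(G_\Sigma^{ij}D_jN)$, where $G_\Sigma^{ij}$ is the Einstein tensor of $\Sigma$. The flux vanishes at infinity. On the totally geodesic surface $B$ we have $|DN|=\kappa_H$, and the normal component of $G_\Sigma^{ij}$ is minus the Gauss curvature. The Gauss-Bonnet theorem then gives Eq. (8).

*Proposition 1.* The scalar charge of every stationary black hole is

$$
q=4\kappa\,(a-c)\,\kappa_H\chi(B)-\frac{\kappa c}{2\pi}\int_\Sigma\Big(R_{\mu\nu}R^{\mu\nu}-\tfrac13R^2\Big)-\frac{\kappa}{4\pi}\int_\Sigma\mathcal E.\tag{9}
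$$

If the exterior is sub-Planckian, the first two terms are an upper bound on $q$. The bound is attained only for a constant anomalyon.

*Proof.* Integrate Eq. (6) over $\Sigma$. There is no flux through $B$, because $J^\mu$ is bounded and the lapse vanishes there. At infinity $P^{\mu\nu}\nabla_\nu\phi=O(r^{-5})$, so the flux is $48\pi\varphi_\infty^2q/(1-s_\infty^2)=4\pi q/\kappa$. Hence

$$
q=\frac{\kappa}{4\pi}\int_\Sigma(\mathcal S-\mathcal E).
$$

Now write $\mathcal S=(a-c)\mathcal G-2c\,(R_{\mu\nu}R^{\mu\nu}-\frac13R^2)$ and use Eq. (8). The last statement follows from the sign of $\mathcal E$. $\square$

The first term of Eq. (9) is the universal vacuum charge of Ref. [7], now evaluated with the exact surface gravity. On Reissner-Nordström the second term equals $-8\kappa cQ^4/(5r_+^5)$, which reproduces their charged formula.

For static black holes $E^2\ge0$, so $R_{\mu\nu}R^{\mu\nu}-\frac13R^2=E^2-\frac1{12}R^2\ge-\frac1{12}R^2$. A sub-Planckian static black hole therefore obeys

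$$
q\le4\kappa\,(a-c)\,\kappa_H\chi(B)+\frac{\kappa c}{96\pi M^4}\int_\Sigma\mathcal S^2.\tag{10}
$$

Up to this Planck-suppressed term, neither matter nor nonlinearity can raise the charge above its first-order vacuum value.

### B. Second order

Equation (9) gives the second-order charge from the first-order solution alone. Consider a vacuum family expanded around Kerr, and let $\delta\phi\propto a-c$ be its first-order profile. The Ricci tensor is of first order, so the second term of Eq. (9) is of third order. With $q_1=8\kappa(a-c)\kappa_H$, and up to third-order terms,

$$
q=q_1-\frac{1+s_\infty^2}{1-s_\infty^2}\,\frac1{4\pi}\int_\Sigma(\nabla\delta\phi)^2.\tag{11}
$$

For every subextremal spin, the correction is negative when $a\ne c$ and depends on the central charges only through $a-c$.

For Schwarzschild, set $z=r_h/r$. Then $r^2(1-z)\,\partial_r\delta\phi=q_1(1-z^3)$, and $\int_0^1dz\,(1-z^3)^2/(1-z)=73/60$. To the same order,

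$$
q=q_1-\frac{73}{30}\,\frac{1+s_\infty^2}{1-s_\infty^2}\,\kappa_H\,q_1^2.\tag{12}
$$

This can be checked against Ref. [6], where the metric equations were solved for $c=0$. Set $\phi_\infty=0$ and $\hat a=a/(\bar M^2\bar r_h^2)$. The first-order metric given there has $2\kappa_H\bar r_h=1+\frac{11}{18}\hat a$, so Eq. (12) becomes

$$
\frac q{\bar r_h}=(1-s_\infty^2)\Big[\frac{\hat a}3+\frac{37-73s_\infty^2}{540}\,\hat a^2\Big].
$$

This agrees with the $1/\bar r$ coefficient of the second-order scalar field in Ref. [6].

## IV. Static black holes with $a\le c$

In this range no bound on the curvature is needed. In a static region the Weyl tensor is purely electric and the Ricci tensor has no mixed time-space components. Hence $W^2\ge0$ and $E^2\ge0$, and $E^2$ vanishes only with the traceless Ricci tensor. Both inequalities also hold inside the horizon of a static spherical metric (Appendix A).

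*Lemma.* Let $a\le c$. Suppose that $W^2\ge0$ and $E^2\ge0$ on a connected region containing the asymptotic end. Then $R\le0$ and $\mathcal S\le0$ throughout that region. The same holds for the barred metric.

*Proof.* By Eqs. (2) and (3),

$$
\tfrac16R\,(12M^2-aR)=-(c-a)W^2-2aE^2\le0.\tag{13}
$$

Thus $R$ never takes a value in the interval $(0,12M^2/a)$. It is continuous and tends to zero at infinity, so $R\le0$. The barred equation has the same form. $\square$

A similar gap argument is familiar from the $\sigma_2$ equation of conformal geometry [14].

*Proposition 2.* Let $a\le c$. Every static black hole has $q\le0$. Equality holds if and only if $a=c$, the metric is Schwarzschild and the anomalyon is constant. Moreover,

$$
q\le-\frac{1-s_{\max}^2}{3\varphi_\infty^2\,(1+\delta)}\,(c-a)\,\kappa_H\chi(B),\qquad
\delta\equiv\frac{c\,\sup|R|}{12M^2},\tag{14}
$$

where $s_{\max}$ and $\sup|R|$ refer to the exterior.

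*Proof.* Integrating Eq. (5) as in Proposition 1 gives

$$
48\pi\varphi_\infty^2\,q=\int_\Sigma\Big[(1-s^2)\,\mathcal S-12\varphi^2(\nabla\phi)^2\Big].\tag{15}
$$

By the Lemma both terms are nonpositive, so $q\le0$.

If $q=0$, then $\phi$ is constant and $\mathcal S=0$, so $R=0$. Equation (13) gives $E^2=0$ and $(c-a)W^2=0$. The metric is therefore Ricci flat. A static, asymptotically flat, Ricci-flat black hole with a nondegenerate horizon is Schwarzschild [15]. Its $W^2$ is nonzero, so $a=c$. The converse is immediate.

For the bound, Eqs. (3) and (8) give

$$
\int_\Sigma|\mathcal S|=16\pi(c-a)\kappa_H\chi(B)+\int_\Sigma\Big(2cE^2-\tfrac c6R^2\Big).
$$

By Eq. (2), $\frac c6R^2\le\delta\,|\mathcal S|$. Hence $(1+\delta)\int_\Sigma|\mathcal S|\ge16\pi(c-a)\kappa_H\chi(B)$. Inserting this into Eq. (15) proves Eq. (14). $\square$

The criterion of Ref. [7] assumes Ricci flatness and a constant anomalyon. For static black holes with $a\le c$, Proposition 2 derives both from the vanishing of a single number at infinity. It also covers solutions unrelated to general relativity, such as any analogs of the non-Schwarzschild black holes of fourth-order gravity [10]. As $M\to\infty$ with bounded curvature and $\varphi$, the right-hand side of Eq. (14) approaches the first-order vacuum charge.

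## V. Degenerate horizons

### A. Spherical horizons

A static spherical metric can be written, in a form regular at its Killing horizons, as

$$
ds^2=r(x)^2\big[-F(x)\,dv^2+2\,dv\,dx+d\Omega^2\big].\tag{16}
$$

The coordinate $x$ increases outward, and horizons are the zeros of $F$. The barred metric has the same $F$, with $r$ replaced by $\bar r=e^{-\phi}r$.

Let $\rho$ denote either radius, and set $u=\ln\rho$ and $w=2-F''$. The invariants of the corresponding metric are (Appendix A)

$$
\begin{aligned}
\rho^4R&=w\rho^2-6\rho\,(F\rho')',\qquad \rho^4W^2=\tfrac13w^2,\\
\rho^4\mathcal G&=4\big[(F'+2Fu')(Fu'^2-1)\big]'.
\end{aligned}\tag{17}
$$

*Proposition 3.* No solution of the form (16) has a regular degenerate horizon, that is, a point $x_0$ with $F=F'=0$.

Here regularity means that $F$ is $C^2$ up to $x_0$, that $r$ and $\phi$ have finite limits with $r>0$ and $s<1$, and that $(x-x_0)u'$ and $(x-x_0)^2u''$ tend to zero for both radii.

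*Proof.* As $x\to x_0$, the quantities $Fu''$, $F'u'$ and $Fu'^2$ tend to zero. Thus $\rho^2R\to w$ and $\rho^4\mathcal G\to-4F''$ in both frames. Equations (2) become

$$
2M^2r^2w=-4aF''-\tfrac c3w^2=2\varphi^2r^2w.
$$

Since $\varphi\ne M$, we have $w=0$ and so $F''=2$. The middle expression is then $-8a$, while the outer ones vanish. This is a contradiction. $\square$

The hypotheses allow noninteger powers of $x-x_0$ in the fields. Backreaction therefore cannot turn the extremal logarithm of Ref. [7] into a regular horizon.

### B. Rotating horizons

Consider the standard near-horizon geometry of an extremal rotating black hole [16],

$$
ds^2=\Gamma(\theta)\Big[-x^2dt^2+\frac{dx^2}{x^2}+d\theta^2+\gamma(\theta)^2(d\psi+kx\,dt)^2\Big],\qquad\phi=\phi(\theta).\tag{18}
$$

Here $0\le\theta\le L$ and $\psi$ has period $2\pi$. The fields are smooth on the horizon sphere, so $\gamma(0)=\gamma(L)=0$ and $\gamma'(0)=-\gamma'(L)=1$. Define

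$$
\langle X\rangle\equiv2\pi\int_0^Ld\theta\,\Gamma^2\gamma\,X.
$$

*Proposition 4.* Every solution of the form (18) obeys

$$
32\pi(a-c)+\big\langle2cE^2+\mathcal E\big\rangle=\tfrac c6\langle R^2\rangle,\tag{19}
$$

with $E^2\ge0$. If $a>c$ and the solution is sub-Planckian, then

$$
\langle\mathcal S^2\rangle\ge768\pi\,(a/c-1)\,M^4.\tag{20}
$$

*Proof.* The isometries fixing a point include boosts of the $AdS_2$ plane. An invariant symmetric tensor is therefore block diagonal, with one block proportional to the $AdS_2$ metric and the other acting on a spacelike plane. This gives $E^2\ge0$.

An invariant vector $V^\mu$ has no component in the $AdS_2$ plane. Its divergence is $(\Gamma^2\gamma)^{-1}\partial_\theta(\Gamma^2\gamma V^\theta)$, so $\langle\nabla_\mu V^\mu\rangle=0$. Equation (6) then gives $\langle\mathcal S\rangle=\langle\mathcal E\rangle$.

By the same observation and Eq. (4), $\langle\mathcal G\rangle$ is independent of $\Gamma$. Appendix B shows that it equals $-32\pi$. Substituting $\mathcal S=(a-c)\mathcal G-2cE^2+\frac c6R^2$ yields Eq. (19). Equation (20) follows from $\mathcal E\ge0$ and $R=\mathcal S/2M^2$. $\square$

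To interpret the bound, let $\ell=\langle1\rangle^{1/4}$ be the size of the horizon, and write $\max|\mathcal S|=Ca/\ell^4$. Equation (20) gives

$$
(M\ell)^4\le\frac{C^2a^2c}{768\pi(a-c)}.
$$

For a horizon whose curvature is set by its size, as for extremal Kerr, $C$ does not grow with $\ell$. With photon or Standard Model central charges, such a horizon can be at most of Planck size, whatever the value of $\bar M$.

## VI. Cauchy horizons

Consider an asymptotically flat black hole of the form (16), with its event horizon at the outermost zero $x_+$ of $F$. By Proposition 3, $F'(x_+)>0$, so $F<0$ just inside.

A *regular inner horizon* is a next zero $x_-<x_+$ of $F$ such that $F$, $r$ and $\phi$ are $C^2$ on $[x_-,x_+]$, with $r>0$ and $0<s<1$ there. We do not assume that the solution is close to Reissner-Nordström.

*Proposition 5.*

(i) If $a\le c$, there is no regular inner horizon.

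(ii) If $c<a\le31c/18$, there is no regular inner horizon for which

$$
\varphi\le\frac M3,\qquad\bar{\mathcal K}^{1/2}\le\frac{\bar M^2}a\tag{21}
$$

hold on $[x_-,x_+]$. For arbitrary $a>c$, the same is true with $\bar M^2/a$ replaced by $c\bar M^2/a^2$.

*Proof.* Suppose that $x_-$ exists. All integrals below run from $x_-$ to $x_+$, where $F\le0$, and $\rho$ denotes $\bar r$.

*An identity between the horizons.* By Eq. (17), the integrated anomaly is the same in both frames:

$$
\int dx\,r^4\mathcal S=\int dx\,\rho^4\bar{\mathcal S}=-4a\big[F'(x_+)-F'(x_-)\big]-\frac c3\int dx\,w^2<0.\tag{22}
$$

The sign follows from $F'(x_+)>0\ge F'(x_-)$.

Put $\omega=1/s>1$, so that $Mr=\bar M\rho\,\omega$. The first formula in Eq. (17), together with Eqs. (2), gives

$$
r^4\mathcal S=\omega^2\rho^4\bar{\mathcal S}-12\bar M^2\omega\,(\rho^2F\omega')'.
$$

Integrate by parts, using $F(x_\pm)=0$, and apply Eq. (22). This gives

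$$
\int dx\,\Big[12\bar M^2\rho^2|F|\,\omega'^2-(\omega^2-1)\,\rho^4\bar{\mathcal S}\Big]=0.\tag{23}
$$

*Case (i).* The Lemma, applied to the barred metric on $x\ge x_-$, gives $\bar{\mathcal S}\le0$. Both contributions to Eq. (23) are then nonnegative. By Eq. (22) the second is not identically zero. This is a contradiction.

*Case (ii).* Now $\bar{\mathcal S}$ may change sign, and we show that the integral in Eq. (23) is still positive. Set $\bar M=1$ and drop the bars, since only the barred metric appears. Define

$$
\xi=\sqrt{\omega^2-1}>0,\qquad D=\sqrt{|F|}\,\xi'/\rho.
$$

Since $\omega'^2=(1-s^2)\xi'^2$ and $s\le1/3$, Eq. (23) implies

$$
0\ge\int dx\,\rho^4\Big[\tfrac{32}3D^2-\mathcal S\,\xi^2\Big].\tag{24}
$$

Let $K=\mathcal K^{1/2}$, $p=\rho^{-2}>0$ and $h=|F|u'^2/\rho^2\ge0$. Appendix A gives two of the sectional curvatures, $k_2$ and $k_4=p+h$, and shows that

$$
K^2\ge8k_2^2+4k_4^2,\qquad
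\mathcal G=\frac8{\rho^4}\big[\rho^2Fu'(2p-k_2)\big]'+4pR-8p\,(p+3h).\tag{25}
$$

The point of this form is that the differentiated term vanishes at both horizons, while the last term has a definite sign.

By Eq. (3), $\mathcal S=b\,\mathcal G-\frac c2K^2+\frac c6R^2$, where $b=a-c/2\in(0,a)$. Insert this and Eq. (25) into Eq. (24), and integrate by parts. Using $|\rho^2Fu'\xi'|=\rho^4\sqrt h\,|D|$, we find

$$
0\ge\int dx\,\rho^4\Big[\tfrac{32}3D^2-16b\sqrt h\,|2p-k_2|\,|D|\,\xi+U\xi^2\Big],
$$

$$
U\equiv8bp\,(p+3h)-4bpR+\tfrac c2K^2-\tfrac c6R^2.
$$

Completing the square in $|D|$ gives

$$
0\ge\int dx\,\rho^4\xi^2\Big[U-6b^2h\,(2p-k_2)^2\Big].\tag{26}
$$

We estimate the two terms separately. For $a>c$, Eq. (3) and $W^2,E^2\ge0$ give $|\mathcal S|\le aK^2$, so $|R|\le aK^2/2$. Also $8p^2-4pR\ge-R^2/2$ and $b/2+c/6\le a/2$. Therefore

$$
U\ge24b\,ph+\tfrac c2K^2-\tfrac18a^3K^4.
$$

For the second term, Eq. (25) gives $p,h\le k_4\le K/2$, and

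$$
2hk_2^2\le\tfrac14k_4\,(K^2-4k_4^2)\le\frac{K^3}{12\sqrt3}\le\frac{K^3}{20}.
$$

It follows that

$$
h\,(2p-k_2)^2\le8hp^2+2hk_2^2\le4Kph+\frac{K^3}{20}.
$$

With $\lambda=c/a$ and $\epsilon=aK$, the bracket in Eq. (26) is therefore at least

$$
24b\,(1-bK)\,ph+aK^2\Big[\frac\lambda2-\frac3{10}\Big(1-\frac\lambda2\Big)^2\epsilon-\frac{\epsilon^2}8\Big].\tag{27}
$$

For $\epsilon\le1$ the first term is nonnegative. The square bracket increases with $\lambda$ and decreases with $\epsilon$. For $\lambda\ge18/31$ and $\epsilon\le1$ it is at least

$$
\frac9{31}-\frac{726}{4805}-\frac18>0.014.
$$

For any $\lambda\in(0,1)$ and $\epsilon\le\lambda$, it is at least $\lambda(\frac12-\frac3{10}-\frac18)>0$.

Since $K\ge2p>0$, the integrand of Eq. (26) is strictly positive in both cases. This is a contradiction. $\square$

The two parts together cover every conformal sector allowed by the collider bounds. The effective theory is weakly coupled for $\varphi\ll M$ and barred curvatures well below $\bar M^2$ [4]. The threshold $\bar M^2/a$ in Eq. (21) is the scale at which the anomaly competes with the Einstein term. With the central charges tabulated in Ref. [7], it is about $57\bar M^2$ for the Standard Model and $917\bar M^2$ for the photon.

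Two hypotheses cannot simply be dropped. For $a=c$ the Kerr metric is an exact solution [7] and has a regular inner horizon, so part (i) fails with rotation. The absence of a scalar potential also matters. With $c=0$ and a tuned quartic potential, the charged solutions of Ref. [5] have regular inner and degenerate horizons.

## VII. Conclusions

The pair of anomaly equations controls the black holes of trace-anomaly gravity without any expansion in the central charges. The universal scalar charge of Ref. [7] is the leading term of an exact formula, valid with rotation and Weyl-invariant matter, in which the gradient correction has a definite sign below the Planck scale. For $a\le c$, the only static black hole with zero scalar charge is Schwarzschild at $a=c$.

The logarithmic divergences found at first order reflect obstructions in the full theory. Spherical extremal horizons do not exist, and for $a>c$ rotating ones obey a Planckian bound. Static spherical Cauchy horizons are absent for $a\le c$. For the remaining unitary sectors they require leaving the weakly coupled regime.

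These results constrain all solutions in the stated classes, but they do not establish existence, and they do not determine the singularity or strongly coupled region in which the interior ends. For $a>c$ we have an upper bound on the charge but no nonperturbative proof that vacuum hair is positive. We also do not know whether the conditions (21) can be removed. The rotating interior for $a\ne c$ remains open, because the anomalyon gradient has no fixed causal character there.

## Appendix A: Explicit derivations for spherical metrics

For the metric (16) with radius $\rho=e^u$, set $dt=dv-dx/F$. Wherever $F\ne0$, the Riemann tensor is diagonal in the associated orthonormal frame. The sectional curvatures of the $(t,x)$, $(t,\theta)$, $(x,\theta)$ and angular planes are

$$
\begin{aligned}
\rho^2k_1&=-\tfrac12(F'+2Fu')',&\qquad\rho^2k_2&=-\tfrac12(F'+2Fu')\,u',\\
\rho^2k_3&=-Fu''-\tfrac12F'u',&\rho^2k_4&=1-Fu'^2.
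\end{aligned}
$$

These expressions hold for either sign of $F$ and are continuous at its zeros. The invariants are

$$
\begin{aligned}
R&=2(k_1+k_4)+4(k_2+k_3),&\qquad\mathcal G&=8(k_1k_4+2k_2k_3),\\
W^2&=\tfrac43(k_1+k_4-k_2-k_3)^2,&E^2&=(k_1-k_4)^2+2(k_2-k_3)^2,\\
\mathcal K&=4k_1^2+8k_2^2+8k_3^2+4k_4^2.
\end{aligned}
$$

Substitution gives Eq. (17). The formulas also show that $W^2,E^2\ge0$, and they give the inequality in Eq. (25).

For the identity in Eq. (25), use $(F'+2Fu')u'=-2\rho^2k_2$ in Eq. (17):

$$
\rho^4\mathcal G=-8(\rho^2Fu'k_2)'-4F''-8(Fu')'.
$$

The formula for $R$ can be solved for $F''$:

$$
F''=2-\rho^2R-6(Fu')'-6Fu'^2.
$$

Eliminating $F''$ gives

$$
\rho^4\mathcal G=8\big[Fu'(2-\rho^2k_2)\big]'+4\rho^2R-8+24Fu'^2.
$$

For $F\le0$ this is the identity in Eq. (25).

## Appendix B: Euler integral on a rotating near-horizon geometry

Set $\Gamma=1$ in Eq. (18), let $n=k\gamma/2$, and use the frame

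$$
e^0=x\,dt,\qquad e^1=dx/x,\qquad e^2=d\theta,\qquad e^3=\gamma\,(d\psi+kx\,dt).
$$

The sectional curvatures are

$$
K_{01}=-1+3n^2,\qquad K_{03}=K_{13}=-n^2,\qquad K_{02}=K_{12}=0,\qquad K_{23}=-\gamma''/\gamma.
$$

The other nonzero components satisfy $R_{0123}^2=4n'^2$ and $R_{0213}^2=R_{0312}^2=n'^2$. Hence

$$
\begin{aligned}
\mathcal G&=8\big[K_{01}K_{23}+K_{02}K_{13}+K_{03}K_{12}-R_{0123}^2-R_{0213}^2-R_{0312}^2\big]\\
&=8\Big[(1-3n^2)\frac{\gamma''}\gamma-6n'^2\Big]=\frac8\gamma\big[\gamma'(1-3n^2)\big]'.
\end{aligned}
$$

At the poles $n=0$, so $\langle\mathcal G\rangle=16\pi\,[\gamma'(L)-\gamma'(0)]=-32\pi$.

As a check, extremal Kerr has $\Gamma=m^2(1+\cos^2\theta)$, $\gamma=2\sin\theta/(1+\cos^2\theta)$ and $\mathcal G=48m^{-4}\,{\rm Re}\,(1+i\cos\theta)^{-6}$. Direct integration gives

$$
\langle\mathcal G\rangle=192\pi\,{\rm Re}\int_{-1}^1dz\,(1-iz)(1+iz)^{-5}=-32\pi.
$$

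## References

[1] M. J. Duff, Class. Quantum Grav. **11**, 1387 (1994).

[2] D. M. Hofman and J. Maldacena, JHEP 05 (2008) 012; D. M. Hofman, D. Li, D. Meltzer, D. Poland and F. Rejon-Barrera, JHEP 06 (2016) 111.

[3] R. J. Riegert, Phys. Lett. B **134**, 56 (1984); E. S. Fradkin and A. A. Tseytlin, Phys. Lett. B **134**, 187 (1984).

[4] G. Gabadadze, "A new gravitational action for the trace anomaly," arXiv:2301.13265.

[5] P. G. S. Fernandes, "Gravity with a generalized conformal scalar field: Theory and solutions," arXiv:2105.04687.

[6] S. Tsujikawa, "Black holes in a new gravitational theory with trace anomalies," arXiv:2304.10019.

[7] F. Tello-Ortiz, A. Vásquez, K. Bamba and G. Mustafa, "Central charges as black-hole hair in weakly coupled trace-anomaly gravity," arXiv:2611.30708.

[8] K. Prabhu and L. C. Stein, "Black hole scalar charge from a topological horizon integral in Einstein-dilaton-Gauss-Bonnet gravity," arXiv:1805.02668.

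[9] P. R. Anderson and C. D. Mull, "Constraints on black holes in classical and semiclassical theories of gravity," arXiv:gr-qc/9707026.

[10] W. Nelson, Phys. Rev. D **82**, 104026 (2010); H. Lü, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. Lett. **114**, 171601 (2015).

[11] S. A. Hartnoll, G. T. Horowitz, J. Kruthoff and J. E. Santos, "Gravitational duals to the grand canonical ensemble abhor Cauchy horizons," arXiv:2006.10056.

[12] R.-G. Cai, L. Li and R.-Q. Yang, arXiv:2009.05520; D. O. Devecioğlu and M.-I. Park, arXiv:2101.10116 and arXiv:2307.10532.

[13] B. Kleihaus, J. Kunz, S. Mojica and E. Radu, arXiv:1511.05513; B. Chen and L. C. Stein, arXiv:1802.02159; K. K.-H. Lam, G. T. Horowitz and N. Yunes, arXiv:2608.05268.

[14] S.-Y. A. Chang, M. J. Gursky and P. C. Yang, Ann. Math. **155**, 709 (2002).

[15] W. Israel, Phys. Rev. **164**, 1776 (1967); G. L. Bunting and A. K. M. Masood-ul-Alam, Gen. Relativ. Gravit. **19**, 147 (1987).

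[16] J. M. Bardeen and G. T. Horowitz, Phys. Rev. D **60**, 104030 (1999); H. K. Kunduri, J. Lucietti and H. S. Reall, Class. Quantum Grav. **24**, 4169 (2007).
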